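\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SP}{{\mathcal{P}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\too}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Connections on bundles trivial on Hecke curves]{On connections on
vector bundles trivial on Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complex projective curve of genus at least three, and let
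$M$ be a moduli space of stable vector bundles on $X$ with fixed determinant and
coprime rank and degree. Biswas and G\'omez showed that triviality of a vector
bundle on $M$ can be tested on Hecke curves. We give a short proof of their
theorem: differentiation along Hecke curves defines a connection on the bundle.
\end{abstract}

\maketitle

\section{Introduction}

Modifying a vector bundle at one point of a curve produces rational curves in
the moduli space of stable bundles. These are the Hecke curves, which go back to
Narasimhan and Ramanan \cite{NR}. Much of the geometry of the moduli space can
be read off from them. For example, Hwang and Ramanan recovered the base curve
from their tangent directions \cite{HR}.

This note uses the same tangent directions to study vector bundles on the moduli
space. Take a smooth complex projective curve $X$ of genus $g\geq 3$, an integer
$r\geq 2$, and a line bundle $\xi$ on $X$ whose degree $d$ is coprime to $r$.
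Write $M=M_X(r,\xi)$ for the moduli space of stable bundles of rank $r$ with
determinant $\xi$. We give a new proof of the following result of Biswas and
G\'omez \cite{BG} (see Theorem \ref{thm1}).

\begin{theorem}\label{thm0}
A vector bundle $E$ on $M$ which is trivial on every Hecke curve is trivial.
\end{theorem}

The model for this statement is the classical criterion for triviality on
$\PP^N$ in terms of lines \cite[p.~51, Theorem 3.2.1]{OSS}. There are also
criteria that use an unsplit covering family of rational curves
\cite[Proposition 1.2]{AW}, or all rational curves \cite{BdS}. The proof in
\cite{BG} starts from the Atiyah--Bott generators of $H^4(M,\mathbb Q)$. It
evaluates them on two families of Hecke transforms to get $c_2(E)=0$, shows that
$E$ is semistable with $c_1(E)=0$, and then obtains a flat connection on $E$
from a theorem of Simpson.

Here the connection is written down directly. As $E$ is trivial on a Hecke
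curve, a local section of $E$ can be differentiated along that curve. The Hecke
curves through a point $W\in M$ come from the rank one elements of
$\ad(W)\otimes TX$, and the derivative is automatically linear in such an
element. It is therefore a section of $\ad(W)\otimes K_X$ with coefficients in
the fiber $E_W$, that is, an $E_W$--valued cotangent vector at $W$. This gives a
connection, and on a unirational smooth projective variety only trivial bundles
have connections. The argument needs no Chern classes, no description of
$H^4(M,\mathbb Q)$ or $\operatorname{Pic}(M)$, no semistability of $E$, and no
nonabelian Hodge theory. It uses none of the triviality criteria quoted above.

Building a connection from trivializations along a family of curves is an idea
from twistor theory, due to Ward \cite{Wa}; see also \cite{Wi}, \cite{IYG} and
\cite[Chapter 2]{Ma}. At a general point of $M$, and for $g\geq 4$, Lemmas
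\ref{lem:cot} and \ref{lem:tangent} below are in \cite[Section 3]{HR} and
\cite[Theorem 3]{Hw}. Lemma \ref{lem:codim} is a variant of the dimension count
in \cite[Proposition 5.4]{NR}, and Lemma \ref{lem:flat} is well known. Our
contribution is the observation that these facts yield Theorem \ref{thm0}. All
four lemmas are proved here.

\section{Cotangent bundle of moduli space}

We denote by $\PP(V)$ the space of lines in $V$, and by $\ad(W)$ the bundle of
trace-free endomorphisms of $W$.

We use the following standard facts. The variety $M$ is smooth and projective,
and there is a Poincar\'e bundle $\SP$ on $X\times M$. It is unirational: after
a fixed twist, every $W\in M$ is globally generated, hence is an extension of a
fixed line bundle by $\SO_X^{\oplus(r-1)}$, and such extensions form a vector
space. Consequently $M$ is simply connected \cite{Se}. Finally,
$T_WM=H^1(X,\ad(W))$, so Serre duality gives
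\begin{equation}\label{eq:serre}
\Omega^1_M\,=\,p_{M*}\big(\ad(\SP)\otimes p_X^*K_X\big)\, ,
\end{equation}
where $p_X$ and $p_M$ are the projections of $X\times M$. Explicitly, let
$\gamma_t$ be a family of automorphisms of determinant one of $W$ over a
punctured disc around $x\in X$, with $\gamma_0=1$. Let $W_t$ be the bundle which
equals $W$ away from $x$, and equals $\gamma_tW$ on the disc. The tangent vector
$v\in T_WM$ of this family is the \v{C}ech class of the derivative
$\dot\gamma_0$, and
\begin{equation}\label{eq:residue}
\langle\theta,\,v\rangle\,=\,\Res_x\tr(\dot\gamma_0\,\theta)\, ,\qquad
\theta\in H^0(X,\,\ad(W)\otimes K_X)\, .
\end{equation}
(We fix the sign in \eqref{eq:serre} so that this holds.)

Let $Y$ be the flag bundle over $X\times M$ whose points are the quadruples
$$
y\,=\,(x,\,W,\,\ell,\,h)\, ,\qquad \ell\subset h\subset W_x\, ,
$$
with $\ell$ a line and $h$ a hyperplane in the fiber $W_x$ (so $\ell=h$ if
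$r=2$). It is a smooth variety of dimension $\dim M+2r-2$. Let $\pi:Y\too M$ be
the projection, and let $L$ be the line bundle on $Y$ with fibers
$$
L_y\,=\,\Hom(W_x/h,\,\ell)\otimes T_xX\,\subset\,\ad(W)_x\otimes T_xX\, .
$$
Define a homomorphism $\kappa:L\too\pi^*TM$ by
$$
\langle\theta,\,\kappa(N)\rangle\,=\,\tr(N\theta(x))\, ,\qquad
N\in L_y\, ,\quad \theta\in H^0(X,\,\ad(W)\otimes K_X)\, .
$$

\begin{lemma}\label{lem:cot}
The map $\Omega^1_M\too\pi_*L^\vee$, $\theta\longmapsto\theta\circ\kappa$, is an
isomorphism.
\end{lemma}

\begin{proof}
Let $I$ be the fiber of $\rho:Y\too X\times M$ over $(x,W)$. The sections of
$\SO(1,1)$ on $\PP(W_x)\times\PP(W_x^\vee)$ are the linear forms on $\End(W_x)$,
and $I$ is the divisor cut out by the trace. As $H^1(\SO)=0$ on this product,
$$
H^0(I,\,\SO(1,1))\,=\,\End(W_x)^\vee/\CC\cdot\tr\,=\,\ad(W)_x^\vee
\,=\,\ad(W)_x\, ,
$$
the last identification being given by the trace form. Now
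$L^\vee|_I=\SO_I(1,1)\otimes (K_X)_x$, and the pair $(Y,L)$ is locally trivial
over $X\times M$. Hence $\rho_*L^\vee=\ad(\SP)\otimes p_X^*K_X$. Apply $p_{M*}$
and use \eqref{eq:serre}.
\end{proof}

The next lemma is true for every rationally connected smooth projective variety
(see \cite[Theorem 4.2]{LS}, \cite[Corollary 3.3]{BS}). We include the standard
curvature argument.

\begin{lemma}\label{lem:flat}
A vector bundle $E$ on $M$ with an algebraic connection $\nabla$ is trivial.
\end{lemma}

\begin{proof}
Since $M$ is unirational and projective, there is a dominant morphism
$\phi:U\too M$, where $U\subset\PP^n$ is open with complement of codimension at
least two. Every point of $U$ lies on a projective line $\Lambda\subset U$. The
bundle $\phi^*E|_\Lambda$ is trivial, because it has a connection and $\Lambda$
is a simply connected curve. On the other hand, $\Omega^2_{\PP^n}|_\Lambda$ is a
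sum of line bundles of negative degrees. So the curvature of $\phi^*\nabla$,
which is a section of $\Omega^2_U\otimes\End(\phi^*E)$, vanishes at all points
of $\Lambda$, and hence on all of $U$. As $\phi$ is generically a submersion,
$\nabla$ is flat. Since $M$ is simply connected, $E$ is holomorphically trivial,
and so algebraically trivial by GAGA.
\end{proof}

\section{Hecke curves}

We begin with the definition, which is the one used in \cite[Section 3]{BG}. Let
$x\in X$, and let $F$ be a bundle of rank $r$ with determinant $\xi(x)$. It is
called $(0,1)$--\emph{stable} \cite[Definition 5.1]{NR} if each subbundle
$0\neq G\subsetneq F$ satisfies $\deg G/\rk G<d/r$. In that case the kernel of
any surjection from $F$ to the skyscraper sheaf $\CC_x$ is stable, with
determinant $\xi$. These kernels define a morphism $\PP(F_x^\vee)\too M$.

\begin{definition}
A \emph{Hecke curve} is the restriction of such a morphism to a line in
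$\PP(F_x^\vee)$.
\end{definition}

A point $y=(x,W,\ell,h)$ of $Y$ determines locally free sheaves
$$
W'\,\subset\, W\,\subset\, F\, .
$$
Here $W'$ consists of the sections of $W$ whose value at $x$ lies in $h$, and
$F\subset W(x)$ is such that $F(-x)$ consists of the sections of $W$ whose value
at $x$ lies in $\ell$. Then $\det F=\xi(x)$. Since $\ell\subset h$, we have
$F(-x)\subset W'$, so $F/W'$ is a two-dimensional quotient of the fiber $F_x$.
Thus the sheaves lying strictly between $W'$ and $F$ form a line
$$
Z_y\,=\,\PP(F/W')\,\subset\,\PP(F_x^\vee)\, .
$$
It has the marked point $W$, at which its tangent space is
\begin{equation}\label{eq:tangent}
\Hom(W/W',\,F/W)\,=\,\Hom(W_x/h,\,\ell\otimes T_xX)\,=\,L_y\, .
\end{equation}

\begin{lemma}\label{lem:codim}
There is an open subset $Y^0\subset Y$, with complement of codimension at least
two, such that $F$ is $(0,1)$--stable for every $y\in Y^0$.
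\end{lemma}

\begin{proof}
Suppose that $F$ has a subbundle $G'$ of rank $k$, with $0<k<r$ and
$\deg G'\geq kd/r$. Then $G=G'\cap W$ is a subbundle of $W$, and $G\neq G'$
because $W$ is stable. So $e:=\deg G=\deg G'-1$, and some local section of $G'$
has a pole at $x$ when viewed as a section of $W$. Multiplying it by a local
coordinate shows that $\ell\subset G_x$. Moreover $e<kd/r\leq e+1$, and $kd/r$
is not an integer, so
\begin{equation}\label{eq:small}
0\,<\,kd-re\,\leq\, r-1\, .
\end{equation}

Fix one of the finitely many pairs $(k,e)$ with $0<k<r$ that satisfy
\eqref{eq:small}. Let $R$ be the scheme of pairs $(W,G)$, with $W\in M$ and
$G\subset W$ a subbundle of rank $k$ and degree $e$; it is open in a relative
Quot scheme. Put $H=G^\vee\otimes(W/G)$. The kernel of the differential
$T_{(W,G)}R\too T_WM$ is $H^0(X,H)$. A first order deformation of $W$ to which
$G$ extends is given by a cocycle preserving $G$, so the image of the
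differential lies in the kernel of
$$
H^1(X,\,\ad(W))\,\too\, H^1(X,\,H)\, .
$$
This last map is onto, because $\ad(W)\too H$ is onto and $X$ is a curve.
Therefore, by Riemann--Roch,
$$
\dim R\,\leq\,\dim M+\chi(H)\,=\,\dim M+(kd-re)-k(r-k)(g-1)\, .
$$
For a given $(W,G)$, the condition $\ell\subset G_x$ has codimension $r-k$ in
$\pi^{-1}(W)$. So the points $y$ that arise from $R$ form a constructible subset
of $Y$ of codimension at least
\begin{equation}\label{eq:codim}
\big(k(r-k)(g-1)-(kd-re)\big)+(r-k)\, .
\end{equation}
Both summands are positive, by \eqref{eq:small} and the inequality
$k(r-k)(g-1)\geq 2(r-1)$. Take $Y^0$ to be the complement of the closures of
these finitely many subsets.
\end{proof}

The construction of $W'$ and $F$ works in families: pull $\SP$ back to
$X\times Y^0$, and replace $x$ by the graph of the projection $Y^0\too X$. Hence
the lines $Z_y$ are the fibers of a $\PP^1$--bundle $q:Z\too Y^0$, and the
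marked points form a section $\sigma$ of $q$. The intermediate sheaves give a
classifying morphism
$$
\psi\,:\,Z\,\too\, M\, ,\qquad \psi\circ\sigma\,=\,\pi|_{Y^0}\, ,
$$
whose restriction to each $Z_y$ is a Hecke curve. By \eqref{eq:tangent} we have
$\sigma^*T_{Z/Y^0}=L|_{Y^0}$.

\begin{lemma}\label{lem:tangent}
For $y\in Y^0$, the differential of $\psi|_{Z_y}$ at $\sigma(y)$ is
$\kappa:L_y\too T_WM$.
\end{lemma}

\begin{proof}
Choose a coordinate $z$ centered at $x$, and a frame $e_1,\ldots,e_r$ of $W$
near $x$ such that $e_1(x)$ spans $\ell$ and $e_1(x),\ldots,e_{r-1}(x)$ span
$h$. Define $A$ by $Ae_r=e_1$ and $Ae_i=0$ for $i<r$. Then
$N=A(x)\otimes\partial/\partial z$ spans $L_y$. Under \eqref{eq:tangent}, $N$ is
the velocity at $t=0$ of the line in $F/W'$ spanned by $e_r+te_1/z$. The sheaf
corresponding to this line has the local frame
$$
e_1,\,\ldots,\,e_{r-1},\ e_r+te_1/z\, ,
$$
so near $x$ it equals $\gamma_tW$ with $\gamma_t=1+tA/z$. By \eqref{eq:residue},
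$$
\langle\theta,\,d\psi(N)\rangle\,=\,\Res_x\tr(A\theta/z)\,=\,\tr(N\theta(x))
\,=\,\langle\theta,\,\kappa(N)\rangle
$$
for every cotangent vector $\theta$ at $W$.
\end{proof}

\section{Construction of the connection}

\begin{theorem}\label{thm1}
Let $E$ be a vector bundle on $M$ which is trivial on every Hecke curve. Then
$E$ is the trivial bundle.
\end{theorem}

\begin{proof}
The bundle $\psi^*E$ is trivial on the fibers of the $\PP^1$--bundle $q$. By
cohomology and base change, $\psi^*E=q^*E'$ for the vector bundle
$E'=q_*\psi^*E$. So differentiation along the fibers of $q$ defines a relative
connection
$$
D\,:\,\psi^*E\,\too\,\Omega^1_{Z/Y^0}\otimes\psi^*E\, .
$$
For a section $s$ of $E$ over an open subset $U\subset M$, put
$$
\nabla s\,=\,\sigma^*\big(D(\psi^*s)\big)\, .
$$
This is an element of
\begin{align*}
H^0(\pi^{-1}(U)\cap Y^0,\,L^\vee\otimes\pi^*E)
&\,=\,H^0(\pi^{-1}(U),\,L^\vee\otimes\pi^*E)\\
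&\,=\,H^0(U,\,\Omega^1_M\otimes E)\, .
\end{align*}
The first equality holds because $Y$ is smooth and $Y\setminus Y^0$ has
codimension at least two (Lemma \ref{lem:codim}). The second follows from Lemma
\ref{lem:cot} and the projection formula. We have thus defined a $\CC$--linear
map of sheaves $\nabla:E\too\Omega^1_M\otimes E$.

Let $f$ be a regular function on $U$. By Lemma \ref{lem:tangent}, the section
$\sigma^*(d_{Z/Y^0}\,\psi^*f)$ of $L^\vee$ equals $df\circ\kappa$, which
corresponds to $df$ under Lemma \ref{lem:cot}. Hence the Leibniz rule for $D$
gives
$$
\nabla(fs)\,=\,df\otimes s+f\,\nabla s\, .
$$
So $\nabla$ is an algebraic connection, and $E$ is trivial by Lemma
\ref{lem:flat}.
\end{proof}

We close with two remarks. First, the same argument proves that a bundle on
$\PP^N$ which is trivial on all lines is trivial. There one takes
$Y=Y^0=\PP(T\PP^N)$, with $L$ the tautological line bundle. On $\PP^N$ every
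direction is tangent to a line, whereas on $M$ a general direction is not
tangent to a Hecke curve. By Lemma \ref{lem:cot}, this difference does not
affect the proof.

Second, the assumption $g\geq 3$ was used only to bound \eqref{eq:codim}. For
$g=2$ the first summand there is still nonnegative. The sum is at least two
unless $k=r-1$ and $kd-re=r-1$, and these equalities force
$d\equiv 1 \pmod r$. So the proof also covers $g=2$ whenever
$d\not\equiv 1\pmod r$.

\end{document}
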